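\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}
\newtheorem{pn}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{as}{Assumption}
\newtheorem{ex}{Example}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\I}{\mathbb{I}}

\title{A Short Proof of Asymptotic Normality for Thresholding\\ Statistics of High Dimensional Covariance Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the thresholding statistic of Chen, Guo and Qiu for comparing two high-dimensional covariance matrices, and give a short proof that it is asymptotically normal under the null hypothesis. The proof bounds the cumulants of high order by counting trees, and bounds the variance from below using the nonnegativity of the summands. Tail probabilities are needed only up to factors $p^{o(1)}$. The limit holds at every threshold level $s\in(0,1)$ and without the original restriction on the correlations. We also show that a nearly vanishing denominator can spoil the mean and variance of the statistic, so that these moments must in general be truncated, and we determine exactly when the truncation can be omitted.
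\end{abstract}

\section{Introduction}

When two high-dimensional covariance matrices differ in only a few entries, and only slightly, the difference is hard to detect. The $\ell_2$-test of \citet{LC} accumulates noise from all entries, and the $\ell_{\max}$-test of \citet{CLX} looks at just one. For the analogous problem on means, a remedy is to retain the standardized differences that exceed a threshold \citep{Fan,DJ,ZCX}. \citet{CGQ}, abbreviated CGQ below, carried this idea over to covariances. Their tests rest on their Theorem 1, a central limit theorem for the thresholded sum $T_n(s)$ of squared standardized differences.

The obstacle is that each sample covariance is dependent on all others in its row and column. CGQ cut the matrix into large and small blocks, couple the large blocks to a $U$-statistic in independent variables, and verify the second and fourth moment conditions of the martingale central limit theorem. They use an asymptotic formula for the variance, together with bivariate and conditional moderate deviation expansions from their supplement. The threshold level must satisfy $s>1/2$ if the dimension $p$ grows exponentially, and $s>1/2-\xi/4$ if the sample size is of order $p^{\xi}$. We compare throughout with the arXiv text; we have not consulted the journal version \citep{CGQ2}.

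The aim of this paper is to prove the theorem with much less. An entry exceeds the threshold with probability $p^{-2s+o(1)}$, and this remains an upper bound when one of its two data columns is held fixed. These facts give
\[
\Var\ge p^{2-2s-o(1)},\qquad |k\text{th cumulant}|\le p^{1+o(1)}\max(1,p^{1-2s})^k
\]
for a bounded version of $T_n(s)$. The standardized cumulants therefore tend to zero for all large $k$, and by \citet{Janson} this implies normality. No blocks, martingales or tail expansions are needed, and no result of CGQ is used. The restrictions on $s$ and on the correlations disappear.

One point in the original statement needs repair. It standardizes $T_n(s)$ by its exact mean and variance, and under the stated assumptions these can be dominated by an extremely unlikely event on which an estimated variance is almost zero. The limit then fails (Example \ref{ex1}). We prove the limit for the unmodified statistic with truncated moments. We then prove it with the exact moments under a condition that is necessary and sufficient, and that holds in particular for the Gaussian data allowed by CGQ.

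The general method is not new. The use of high cumulants is due to \citet{Janson}, and was adapted to sparse or weak dependence by \citet{Mikhailov} and \citet{Feray}. The closest work we know is \citet{MM}, who apply it, through a criterion of Tikhomirova and Chistyakov, to $U$-statistics of stationary $\beta$-mixing sequences. For two indices their theorems assume a variance of larger order than $p^2$, which is not available here. Decoupling distant indices goes back to \citet{Yoshihara}, and counting by spanning trees is familiar from random geometric graphs \citep{Penrose}. We also borrow the projection of \citet{Hoeffding}, the linearization of the standardized entries used by \citet{CLX}, and the idea of conditioning on one column from CGQ. Our contribution is the observation that logarithmic tail estimates suffice, and the variance bound that makes this possible.

Section 2 fixes the notation and Section 3 states the main result. The exact mean and variance are examined in Section 4, and Section 5 is a discussion. The proofs are in the appendix.

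\section{Preliminary}

Let $\mathbf X_1,\dots,\mathbf X_{n_1}$ and $\mathbf Y_1,\dots,\mathbf Y_{n_2}$ be two independent i.i.d.\ samples in $\mathbb R^p$, whose distributions may depend on $p$. Their covariance matrices are $\boldsymbol\Sigma_1=(\sigma_{ij1})$ and $\boldsymbol\Sigma_2=(\sigma_{ij2})$. We work throughout under
\[
H_0:\ \boldsymbol\Sigma_1=\boldsymbol\Sigma_2=(\sigma_{ij}).
\]
The statistics below are invariant under shifts of either sample, so we take both means to be zero. Put $N=n_1+n_2$ and $n=n_1n_2/N$, so that $n/n_1+n/n_2=1$.

A bar denotes a sample average. Let $\theta_{ij1}=\Var(X_{1i}X_{1j})$ and
\[
\hat\sigma_{ij1}=\overline{X_iX_j}-\bar X_i\bar X_j,\qquad
\hat\theta_{ij1}=\frac1{n_1}\sum_{k=1}^{n_1}\{(X_{ki}-\bar X_i)(X_{kj}-\bar X_j)-\hat\sigma_{ij1}\}^2,
\]
and define $\theta_{ij2}$, $\hat\sigma_{ij2}$ and $\hat\theta_{ij2}$ in the same way from the second sample. The standardized differences are
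\[
F_{ij}=\frac{\hat\sigma_{ij1}-\hat\sigma_{ij2}}{(\hat\theta_{ij1}/n_1+\hat\theta_{ij2}/n_2)^{1/2}},\qquad M_{ij}=F_{ij}^2,\qquad 1\le i\le j\le p .
\]
If the denominator is zero, $M_{ij}$ may be given any value in $[0,\infty]$. Note that $M_{ij}$ is a function of two columns $Z_i$ and $Z_j$ of the data, where
\[
Z_i=(Z_{1i},\dots,Z_{Ni})=(X_{1i},\dots,X_{n_1i},Y_{1i},\dots,Y_{n_2i})\in\mathbb R^N .
\]

The $\beta$-mixing coefficient at lag $h$ of a sequence $V_1,\dots,V_p$ is the maximum over $m$ of the total variation distance between the joint law of $(V_i)_{i\le m}$ and $(V_i)_{i\ge m+h}$ and the product of their laws \citep{Bradley}. We denote it by $\zeta_x(h)$, $\zeta_y(h)$ and $\zeta_z(h)$ for the sequences $(X_{1i})_i$, $(Y_{1i})_i$ and $(Z_i)_i$, respectively. The rows of the data are independent and total variation is subadditive over products, so
\begin{equation}\label{beta}
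\zeta_z(h)\le n_1\zeta_x(h)+n_2\zeta_y(h).
\end{equation}

Limits are taken as $p\to\infty$, and inequalities are asserted for large $p$. The letters $c$ and $C$ denote positive constants that may change from line to line. All $O(\cdot)$ and $o(\cdot)$ terms are uniform in the indices. A quantity is \emph{negligible} if it is $O(p^{-K})$ for every fixed $K$. It remains negligible when multiplied by a fixed power of $p$.

\section{Thresholding statistics for covariance matrices}

For a fixed $s\in(0,1)$, let $\lambda_p(s)=4s\log p$ and
\[
T_n(s)=\sum_{1\le i\le j\le p}M_{ij}\,\I\{M_{ij}>\lambda_p(s)\}.
\]
We use the following assumptions.

\begin{as}\label{as1}
$\log p=o(n^{1/5})$ and $N\le p^C$.
\end{as}

\begin{as}\label{as2}
For some $\tau>0$ and all $i,j$, we have $\tau<\sigma_{ii}<\tau^{-1}$ and $\min(\theta_{ij1},\theta_{ij2})>\tau\sigma_{ii}\sigma_{jj}$.
\end{as}

\begin{as}\label{as3}
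For some $\eta>0$ and all $i$, we have $E\exp(\eta X_{1i}^2)\le C$ and $E\exp(\eta Y_{1i}^2)\le C$.
\end{as}

\begin{as}\label{as4}
After some permutation of the $p$ coordinates, $\max\{\zeta_x(h),\zeta_y(h)\}\le C\gamma^h$ for all $h$, where $\gamma\in(0,1)$ is a constant.
\end{as}

The first part of Assumption \ref{as1} covers both growth regimes of CGQ, namely $\log p\asymp n^{\varpi}$ with $\varpi<1/5$ and $n\asymp p^\xi$ with $0<\xi<2$. The second part follows from their standing condition $p\gg n_1,n_2$, and it also holds in either regime when $n_1\asymp n_2$. Assumptions \ref{as2}, \ref{as3} and \ref{as4} are their Assumptions 2, 3 and 5. We do not need their Assumption 4, which keeps the correlations among the coordinates, and among products of coordinates, away from $\pm1$. Since $T_n(s)$ is invariant under permutations, we take the permutation in Assumption \ref{as4} to be the identity.

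Let $b=\lceil\log^2p\rceil$. By \eqref{beta} and Assumptions \ref{as1} and \ref{as4}, $\zeta_z(b)$ is negligible. We call a pair $(i,j)$ \emph{distant} if $j-i>b$. The first proposition collects all that is needed about sample covariances.

\begin{pn}\label{pn1}
Under $H_0$ and Assumptions \ref{as1}--\ref{as4}, there are measurable functions $h_{ij}$ on $\mathbb R^N\times\mathbb R^N$ such that $T_n(s)$ equals
\[
H=\sum_{1\le i\le j\le p}h_{ij}(Z_i,Z_j)
\]
outside an event of negligible probability, and such that the following hold for some $B=p^{o(1)}$ and $\pi=p^{-2s+o(1)}$.
\begin{itemize}
\item[\rm(a)] Every $h_{ij}$ takes its values in $\{0\}\cup[1,B]$.
\item[\rm(b)] For distant $(i,j)$ and every $z$, $\ P\{h_{ij}(z,Z_j)\neq0\}\le\pi$ and $P\{h_{ij}(Z_i,z)\ne0\}\le\pi$.
\item[\rm(c)] For distant $(i,j)$, $\ P\{h_{ij}(Z_i,Z_j)\ne0\}\ge p^{-2s-o(1)}$.
\end{itemize}
\end{pn}

The second proposition shows that these properties force a normal limit.

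\begin{pn}\label{pn2}
Let $s\in(0,1)$, and let $Z_1,\dots,Z_p$ be any random vectors whose $\beta$-mixing coefficient at some lag $b=p^{o(1)}$ is negligible. If {\rm(a)--(c)} hold, then $\Var(H)\ge p^{2-2s-o(1)}$ and $(H-EH)/\Var^{1/2}(H)\xrightarrow{d}N(0,1)$.
\end{pn}

Let $\mu_{T_n,0}(s)$ and $\sigma^2_{T_n,0}(s)$ be the mean and variance of $T_n(s)$, and let $\mu_n(s)$ and $\sigma_n^2(s)$ be those of $\min\{T_n(s),p^3\}$. The level $p^3$ is exceeded with negligible probability, and any higher fixed power of $p$ would do as well.

\begin{tm}\label{tm1}
Suppose that $H_0$ and Assumptions \ref{as1}--\ref{as4} hold, and fix any $s\in(0,1)$.
\begin{itemize}
\item[\rm(i)] We have $\sigma_n^2(s)\ge p^{2-2s-o(1)}$ and
\[
\sigma_n^{-1}(s)\{T_n(s)-\mu_n(s)\}\xrightarrow{d}N(0,1).
\]
\item[\rm(ii)] The exact moments are finite for large $p$ and satisfy
\begin{equation}\label{exact}
\sigma_{T_n,0}^{-1}(s)\{T_n(s)-\mu_{T_n,0}(s)\}\xrightarrow{d}N(0,1)
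\end{equation}
if and only if
\begin{equation}\label{UI}
E\{T_n(s)-p^3\}_+^2=o\{\sigma_n^2(s)\}.
\end{equation}
A sufficient condition for \eqref{UI} is $\max_{i\le j}EM_{ij}^3\le p^C$.
\end{itemize}
\end{tm}

The limit \eqref{exact} is the assertion of Theorem 1 of CGQ. Part (ii) establishes it in every case in which it is true. Part (i) is the corrected statement, and it requires no additional condition.

\section{The exact mean and variance}

Condition \eqref{UI} concerns only the event that a denominator is very small. It holds whenever the first sample has bounded densities.

\begin{pn}\label{pn3}
Suppose that Assumption \ref{as3} holds, that $n_1\ge110$, and that every $X_{1i}$ and every pair $(X_{1i},X_{1j})$ with $i\ne j$ has a Lebesgue density bounded by some $D\ge1$. Then $\max_{i\le j}EM_{ij}^3\le Cn_1^6D^{28}$.
\end{pn}

Thus \eqref{exact} holds for all $s\in(0,1)$ if $D\le p^C$. This includes Gaussian data under the assumptions of CGQ. Some such condition is necessary, even when the moments are known to be finite.

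\begin{ex}\label{ex1}
Let $n_1=n_2$ be even, in either growth regime, and put $x=p^{-2}16^{-n_1}$. Let all entries of both samples be independent copies of $\varepsilon(1+W)$. Here $\varepsilon$ is a symmetric sign, and $W$ is an independent variable whose law is the equal mixture of the uniform laws on $(0,1)$ and $(0,x)$. The entries are bounded and symmetric, and $\Var\{(1+W)^2\}\ge c$. Hence $H_0$ and all the assumptions of CGQ hold, the correlations in their Assumption 4 being zero. The mean and variance of $T_n(s)$ are finite by Proposition \ref{pn3}.

Consider the event that all $4n_1$ entries of columns 1 and 2 have $W\le x$, that the signs in column 1 alternate, and that the signs in column 2 equal those of column 1 in the first sample and are opposite to them in the second. Its probability is at least $4^{-4n_1}$. On this event the centered products are $1+O(x)$ in the first sample and $-1+O(x)$ in the second, so $M_{12}\ge cx^{-2}$. Therefore
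\[
ET_n(s)\ge cx^{-2}4^{-4n_1}=cp^4 .
\]
Since $\sigma_n(s)\le p^3$, condition \eqref{UI} fails, and \eqref{exact} is false for every $s$.
\end{ex}

\section{Discussion}

The argument is short because it never evaluates the variance. The covariances between entries that share a column, which cause the restriction on $s$ in CGQ, are left inside $\sigma_n^2(s)$. Strong correlation between neighboring entries is harmless too, because the summands are nonnegative and we need only a lower bound.

To calibrate a test one also needs explicit approximations to the mean and variance. These are the subject of a separate result of CGQ, their Proposition 1. We neither use nor reprove it, and we do not claim that its variance formula holds on our larger range of $s$ or without their correlation condition. We also do not treat the maximum of the statistic over several thresholds.

\section{Appendix}

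We use two classical facts. Write $\cum_k(W)$ for the $k$th cumulant of $W$.

\begin{lm}[\citealp{Janson}, Theorem 1]\label{lm1}
Let $W_p$ have mean $0$, variance $1$ and finite moments of all orders. If there is $k_0\ge3$ such that $\cum_k(W_p)\to0$ for every $k\ge k_0$, then $W_p\xrightarrow{d}N(0,1)$.
\end{lm}

\begin{proof}
We recall Janson's argument. Let $a_p=\max_{2\le k<k_0}|\cum_k(W_p)|^{1/k}\ge1$. Each cumulant of $W_p/a_p$ is bounded, so every subsequence has a further one along which $W_p/a_p$ converges in law and in all moments. The limit has no cumulants of order $k_0$ or more, so its characteristic function is the exponential of a polynomial. By the theorem of \citet{Marc}, such a polynomial has degree at most two. Hence $\cum_k(W_p)/a_p^k\to0$ for $3\le k<k_0$. The maximum defining $a_p$ is then eventually attained at $k=2$, so $a_p=1$ and all cumulants of order at least three tend to zero.
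\end{proof}

\begin{lm}\label{lm2}
For each $p$, let $W=\sum_ka_k\xi_k$, where the $\xi_k$ are independent and centered with $Ee^{c|\xi_k|}\le C$. Suppose that $\sum_ka_k^2=O(1)$, $\max_k|a_k|=o\{(\log p)^{-1/2}\}$ and $\Var(W)\to1$. If $t>0$ and $t^2/\log p\to4s>0$, then $P(|W|>t)=p^{-2s+o(1)}$.
\end{lm}

\begin{proof}
Put $\ell=\log p$. For small $|u|$, we have $\log Ee^{u\xi_k}=u^2\Var(\xi_k)/2+O(|u|^3)$. Hence, for every fixed real $u$,
\[
\ell^{-1}\log Ee^{u\sqrt\ell\,W}=\frac{u^2}2\Var(W)+O\Big(\sqrt\ell\,\max_k|a_k|\sum_ka_k^2\Big)\to\frac{u^2}2 .
\]
By the G\"artner--Ellis theorem \citep[Theorem 2.3.6]{DZ}, this convergence implies $\ell^{-1}\log P(|W|>y\sqrt\ell)\to-y^2/2$ for every $y>0$. Take $y$ on either side of $2\sqrt s$ and use monotonicity.
\end{proof}

Lemma \ref{lm2} applies to every sequence of such sums. Its conclusion is therefore uniform over any family that satisfies the hypotheses uniformly.

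\medskip
\noindent\textbf{Proof of Proposition \ref{pn1}.}
By Assumption \ref{as1}, we can choose $r\le\log^2p$ with $r/\log p\to\infty$ and $r^5/n\to0$. Assumption \ref{as3} and H\"older's inequality show that a monomial $X_{1i}^aX_{1j}^{a'}$ of degree $d=a+a'\le4$ has $L^r$ norm at most $Cr^{d/2}$. The Marcinkiewicz--Zygmund inequality states that $\|\sum_k\xi_k\|_r\le C\sqrt r\,(\sum_k\|\xi_k\|_r^2)^{1/2}$ for independent centered variables and $r\ge2$. Together with Markov's inequality, it shows that
\begin{equation}\label{good}
\Big|\,\overline{X_i^aX_j^{a'}}-EX_{1i}^aX_{1j}^{a'}\Big|\le Cr^{(d+1)/2}n^{-1/2}
\end{equation}
with probability at least $1-e^{-r}$. Let $G_{ij}\subset\mathbb R^N\times\mathbb R^N$ be the set of pairs of columns that satisfy \eqref{good} and its analogue for the second sample, for all $1\le d\le4$. Define
\[
h_{ij}=M_{ij}\,\I\{M_{ij}>\lambda_p(s)\}\ \text{ on }G_{ij},\qquad h_{ij}=0\ \text{ elsewhere}.
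\]
Since $e^{-r}$ is negligible, so is $P\{T_n(s)\ne H\}$.

Let $w_k=\sqrt n/n_1$ for $k\le n_1$ and $w_k=-\sqrt n/n_2$ for $k>n_1$. Then $\sum w_k=0$, $\sum w_k^2=1$ and $|w_k|\le n^{-1/2}$. Put
\[
v_{ij}=\frac n{n_1}\theta_{ij1}+\frac n{n_2}\theta_{ij2}\ge\tau^3,\qquad
S_{ij}=v_{ij}^{-1/2}\sum_{k=1}^Nw_kZ_{ki}Z_{kj}=\sqrt{\frac n{v_{ij}}}\,\big(\overline{X_iX_j}-\overline{Y_iY_j}\big).
\]
On $G_{ij}$, all sample moments of degree at most four are within $o(1)$ of the population moments, which are bounded. As $\hat\theta_{ij1}$ is a fixed polynomial in these sample moments, $\hat\theta_{ij1}=\theta_{ij1}+o(1)$. Also $\sqrt n\,|\bar X_i\bar X_j|\le Cr^2n^{-1/2}=o(1)$. The same holds for the second sample. Hence, at every point of $G_{ij}$,
\begin{equation}\label{lin}
F_{ij}=\{1+o(1)\}S_{ij}+o(1),\qquad |S_{ij}|\le Cr^{3/2},
\end{equation}
where the last bound uses \eqref{good} and $H_0$. This proves (a) with $B=Cr^3$. It also gives numbers $t_\pm=\{1+o(1)\}\lambda_p^{1/2}(s)$ such that
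\begin{equation}\label{sandwich}
G_{ij}\cap\{|S_{ij}|>t_+\}\ \subset\ \{h_{ij}\ne0\}\ \subset\ G_{ij}\cap\{|S_{ij}|>t_-\}.
\end{equation}

For (c), apply Lemma \ref{lm2} with $a_k=w_kv_{ij}^{-1/2}$ and $\xi_k=Z_{ki}Z_{kj}-\sigma_{ij}$. It gives $P(|S_{ij}|>t_+)=p^{-2s+o(1)}$, and the complement of $G_{ij}$ has negligible probability.

For (b), let $(i,j)$ be distant. The pair $(X_{1i},X_{1j})$ is within $o(1)$ of an independent pair in total variation, and its moments of each order are bounded. By the Cauchy--Schwarz inequality, $EX_{1i}^2X_{1j}^2=\sigma_{ii}\sigma_{jj}+o(1)$ and $\sigma_{ij}=o(1)$. The same holds for the second sample, so $v_{ij}=\sigma_{ii}\sigma_{jj}+o(1)$.

Now fix $z$. We may assume that $z$ is the first component of a point of $G_{ij}$, since otherwise $h_{ij}(z,\cdot)=0$. The sum $\sum_kw_k^2z_k^d$ is a convex combination of the two sample moments of degree $d$, so
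\[
\sum_kw_k^2z_k^2=\sigma_{ii}+o(1),\qquad \max_k|w_kz_k|^4\le n^{-1}\sum_kw_k^2z_k^4=O(n^{-1}).
\]
Thus Lemma \ref{lm2} applies with $a_k=w_kz_kv_{ij}^{-1/2}$ and $\xi_k=Z_{kj}$. By \eqref{sandwich}, $P\{h_{ij}(z,Z_j)\ne0\}\le p^{-2s+o(1)}$. The other bound in (b) is symmetric. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{pn2}.}
We abbreviate $h_{ij}(Z_i,Z_j)$ to $h_{ij}$. Given a set of indices of bounded size, list it in increasing order and cut it at each gap larger than $b$. Call the pieces \emph{clusters}. Let $P^\circ$ be the law under which the columns in each cluster keep their joint distribution, while different clusters are independent. Detaching one cluster at a time from the left shows that $P^\circ$ is at negligible total variation distance from the true law. Replacing $P$ by $P^\circ$ thus changes the expectation of a function bounded by $p^C$ by a negligible amount. In particular, (a) and (b) give $Eh_{ij}\le2B\pi$ for distant pairs.

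\smallskip
\emph{Step 1: the variance.}
Let $J$ be the set of pairs $i<j$ of multiples of $4b$ in $\{1,\dots,p\}$, so that $|J|=p^{2-o(1)}$. For $(i,j)\in J$, put $f(z)=Eh_{ij}(z,Z_j)$, $g(z)=Eh_{ij}(Z_i,z)$ and
\[
\psi_{ij}=h_{ij}-f(Z_i)-g(Z_j)+Ef(Z_i),\qquad \Psi=\sum_{(i,j)\in J}\psi_{ij}.
\]
By (a) and (b), $0\le f,g\le B\pi$. Hence $|\psi_{ij}-h_{ij}|\le2B\pi$ and $E\psi_{ij}^2\le p^{-2s+o(1)}$.

The function $\psi_{ij}$ integrates to zero in either argument when the other is fixed. So, for $l\le m$, its product with a bounded function of $(Z_l,Z_m)$ has mean zero under $P^\circ$ whenever $i$ or $j$ is farther than $b$ from both $l$ and $m$. As $j-i\ge4b$, it follows that $E(\psi_{ij}h_{lm})$, and $E(\psi_{ij}\psi_{lm})$ when $(l,m)\in J$, are negligible unless
\begin{equation}\label{near}
|l-i|\le b\quad\text{and}\quad|m-j|\le b.
\end{equation}
Likewise $E\psi_{ij}$ is negligible. The only member of $J$ that satisfies \eqref{near} is $(i,j)$ itself, and therefore $E\Psi^2\le p^{2-2s+o(1)}$.

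At most $(2b+1)^2$ pairs satisfy \eqref{near}, and all of them are distant. For each one we have $h_{lm}\psi_{ij}\ge h_{lm}h_{ij}-2B\pi h_{lm}$. Discard the nonnegative products $h_{lm}h_{ij}$ with $(l,m)\ne(i,j)$. Up to a negligible error, this leaves
\[
E(H\psi_{ij})\ge Eh_{ij}^2-(2b+1)^2(2B\pi)^2\ge p^{-2s-o(1)}-p^{-4s+o(1)},
\]
where we used (a) and (c). Summing over $J$ gives $\Cov(H,\Psi)\ge p^{2-2s-o(1)}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{var}
\Var(H)\ge\frac{\Cov(H,\Psi)^2}{E\Psi^2}\ge p^{2-2s-o(1)}.
\end{equation}

\smallskip
\emph{Step 2: the cumulants.}
Fix $k\ge3$; constants may now depend on $k$. By multilinearity, $\cum_k(H)$ is the sum, over all $k$-tuples of pairs $e_1,\dots,e_k$, of the joint cumulants
\begin{equation}\label{joint}
\cum(h_{e_1},\dots,h_{e_k})=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{A\in\mathcal P}E\prod_{a\in A}h_{e_a},
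\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. Suppose that the indices occurring in $e_1,\dots,e_k$ form $v$ clusters. We evaluate \eqref{joint} under the corresponding $P^\circ$, at a negligible total cost.

Regard the clusters as the vertices of a multigraph with edges $e_1,\dots,e_k$, loops being allowed. If it is disconnected, the variables split into two independent families and the joint cumulant is zero. If it is connected, then $v\le k+1$ and we may choose a spanning tree. Its $v-1$ edges are distant pairs. For every subset $\mathcal F$ of these edges,
\begin{equation}\label{forest}
P^\circ(h_e\ne0\text{ for all }e\in\mathcal F)\le\pi^{|\mathcal F|}.
\end{equation}
Indeed, a nonempty forest has a vertex that meets exactly one of its edges. Condition on all the other clusters, apply (b) to that edge, and continue by induction.

Apply \eqref{forest} to the tree edges in each part $A$ of $\mathcal P$. This bounds every product of expectations in \eqref{joint} by $B^k\pi^{v-1}$. Moreover, at most $Cp^vb^{2k}$ tuples have $v$ clusters: there are at most $p^v$ choices for the smallest indices of the clusters, and each of the $2k$ indices lies within $2kb$ of one of these. Consequently,
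\begin{equation}\label{cum}
|\cum_k(H)|\le p^{o(1)}\sum_{v=1}^{k+1}p^v\pi^{v-1}\le p^{1+o(1)}\max(1,p^{1-2s})^k .
\end{equation}

Combining \eqref{var} and \eqref{cum}, we obtain
\[
\frac{|\cum_k(H)|}{\Var^{k/2}(H)}\le p^{\,1-k\min(s,1-s)+o(1)} .
\]
This tends to zero for every $k>1/\min(s,1-s)$, and Lemma \ref{lm1} completes the proof. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{tm1}.}
We suppress $s$ and write $T=T_n(s)$ and $T^*=\min(T,p^3)$. Since $H\le p^2B<p^3$, Proposition \ref{pn1} shows that $T=T^*=H$ outside an event of negligible probability. Both $T^*$ and $H$ lie in $[0,p^3]$, so $\|T^*-H\|_2\to0$. Their means and their standard deviations thus differ by $o(1)$, and (i) follows from Proposition \ref{pn2}.

For (ii), let $R=T-T^*=(T-p^3)_+$, and note that $P(R>0)$ is negligible. If $\|R\|_2=o(\sigma_n)$, then $\mu_{T_n,0}-\mu_n=o(\sigma_n)$ and $\sigma_{T_n,0}/\sigma_n\to1$, so \eqref{exact} follows from (i).

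Conversely, (i) and \eqref{exact} imply $\sigma_{T_n,0}/\sigma_n\to1$ by the convergence of types theorem. We have $\Cov(T^*,R)=(p^3-\mu_n)ER\ge0$ and $(ER)^2\le P(R>0)ER^2$. Hence
\[
P(R=0)\,ER^2\le\Var(R)\le\sigma^2_{T_n,0}-\sigma_n^2=o(\sigma_n^2),
\]
which gives \eqref{UI}. Finally, if $\max EM_{ij}^3\le p^C$, then $ER^2\le(ET^3)^{2/3}P(R>0)^{1/3}$ is negligible. \hfill$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{pn3}.}
This proposition is not used in the proof of Theorem \ref{tm1}. Put $U_k=X_{ki}-\bar X_i$, $V_k=X_{kj}-\bar X_j$ and $Q=\sum_k(U_kV_k-\hat\sigma_{ij1})^2$. Then $M_{ij}\le n_1^2(\hat\sigma_{ij1}-\hat\sigma_{ij2})^2/Q$, and $\hat\sigma_{ij1}-\hat\sigma_{ij2}$ has a bounded twelfth moment. By the Cauchy--Schwarz inequality, it suffices to show $EQ^{-6}\le CD^{55}$. This follows by integration from
\begin{equation}\label{small}
P(Q\le x^2)\le CD^{55}x^{13},\qquad0<x\le1 .
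\end{equation}

Let $m=55$, and suppose first that $i\ne j$. Given the rows $k>m$, the map $(X_{ki})_{k\le m}\mapsto(U_k)_{k\le m}$ is affine with determinant $1-m/n_1\ge1/2$, and similarly for column $j$. So $(U_k,V_k)_{k\le m}$ has a density bounded by $4D^m$. By Markov's inequality for the 52nd moments, all these variables lie in $[-x^{-1/4},x^{-1/4}]$ except with probability $Cx^{13}$.

If $Q\le x^2$, then $|U_kV_k-U_1V_1|\le2x$ for $2\le k\le m$. For any real $y$, the set $\{(u,u'):|uu'-y|\le2x\}$ has area at most $12x^{1/4}$ within the square $[-x^{-1/4},x^{-1/4}]^2$, as one sees by treating $|u|\le\sqrt x$ and $|u|>\sqrt x$ separately. The relevant set of values of $(U_k,V_k)_{k\le m}$ therefore has volume at most $4x^{-1/2}(12x^{1/4})^{m-1}=Cx^{13}$, which proves \eqref{small}. For $i=j$, the same argument applies to $(U_k)_{k\le m}$, because $\{u:|u^2-y|\le2x\}$ has length at most $4\sqrt x$. \hfill$\square$

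\end{document}
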